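\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tail}{tail}

\title{On skewed and multifractal stationary solutions of the Navier--Stokes equations, with prescribed scaling exponents}
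\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct statistically stationary solutions $u_j$ of the three-dimensional Navier--Stokes equations on the torus, with viscosities $\nu_j\to0$ and one and the same random force. They converge to a field $u$, and the laws of fully developed turbulence hold:
\begin{enumerate}
\item[(i)] Finite variance and anomalous dissipation: $\sup_j\|u_j\|_\infty<\infty$ and $\nu_j\av{|\nabla u_j|^2}\to\bar\varepsilon>0$.
\item[(ii)] The $4/5$-law: $\av{(\delta_\ell u)^3}\sim-\frac45\bar\varepsilon\,\ell$.
\item[(iii)] Intermittency: $\av{|\delta_\ell u|^q}=\ell^{\zeta(q)+o(1)}$ for every $q>0$.
\end{enumerate}
The spectrum $\zeta$ can be any concave, strictly increasing function with $\zeta(0)=0$, $\zeta'(0)<1$ and $\zeta(3)\le1$. This covers the She--L\'ev\^eque spectrum, and the log-normal one up to any order below its maximum. In the limit all the energy enters through a single Fourier mode. The rest of the force does no net work, but it is not smooth. It is H\"older continuous when $\zeta(2)<1/2$, and of order about $-0.42$ for the two spectra just named.
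\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General words on the problem}

Chevillard, Garban, Rhodes and Vargas \cite{CGRV} summarize Kolmogorov's theory \cite{K41,K62,Fri} in three axioms about a fluid stirred by a fixed force, in the limit of large time followed by small viscosity. The variance of the velocity stays finite. The mean dissipation stays positive. The moments of the increments follow power laws with a nonlinear spectrum of exponents, and the third moment is given by the $4/5$-law. They then build a one-dimensional random field that is both skewed and multifractal. That field solves no equation of motion, and its authors stress how little is known about the link between the axioms and the Navier--Stokes equations.

This paper is about that link. We show that the three axioms can hold together for stationary solutions of the three-dimensional Navier--Stokes equations with a viscosity-independent force, and with essentially any spectrum that the $4/5$-law allows. To our knowledge, no vanishing viscosity limit was known to combine a nonzero dissipation with a prescribed strictly concave spectrum. We do not obtain a smooth force; Remark \ref{r:limits} says exactly where we fall short.

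The main result is stated next. Section \ref{s:design} reviews earlier work and defines the cascade on which the force is built. Section \ref{s:force} constructs the force, and Sections \ref{s:main} and \ref{s:mom} compute the statistics.

\subsection{Notations and statement of the main result}

The torus $\T^d=(\R/2\pi\Z)^d$ carries its probability Haar measure. For $\alpha\in(-1,1)$ we write $C^\alpha$ for the Besov space $B^\alpha_{\infty,\infty}$, which is the H\"older space if $\alpha>0$. We consider on $\T^3$
\begin{equation}\label{NS}
\partial_tu+\Div(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad \Div u=0 .
\end{equation}
A random field is called stationary if its law is invariant under integer shifts of time. The longitudinal increment is
\[
\delta_\ell u=\big(u(t,x+\ell\mathbf n)-u(t,x)\big)\cdot\mathbf n .
\]
The bracket $\av\cdot$ denotes the expectation, together with the average over $t\in[0,1]$, $x\in\T^3$ and $\mathbf n\in S^2$.

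\begin{definition}[The spectra under study]
A continuous function $\zeta:[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is concave and strictly increasing, with $\zeta(0)=0$, $\zeta'(0)<1$ and $\zeta(3)\le1$. For $h\in[0,\zeta'(0)]$ we set $c(h)=\sup_{q\ge0}(\zeta(q)-qh)$, and we define
\begin{equation}\label{kappa}
\kappa=\min\{2h+c(h):\ 3h+c(h)\le1\}.
\end{equation}
\end{definition}

The minimum is attained because $c$ is lower semicontinuous. The choice $h=\zeta'(3+)$ shows that $\zeta(2)\le\kappa<1$. The choice $h=\zeta'(2+)$ shows that $\kappa=\zeta(2)$ whenever $\zeta(2)\le2/3$.

\begin{theorem}\label{main}
Let $\zeta$ be admissible and $-1<\alpha<1-2\kappa$. There exist a sequence $\nu_j\downarrow0$ and a random divergence-free force, independent of $j$,
\begin{equation}\label{force}
f(t,x)=\big(g(t,x_1,x_2),\ \chi_*(t)\sin x_1\big)\in\R^2\times\R ,
\end{equation}
with the following properties. The function $\chi_*$ is smooth, deterministic and $1$-periodic. The restrictions of $g$ to the intervals $[n,n+1]$ are i.i.d., and $g$ is continuous in time with values in a fixed ball of $C^\alpha$. For each $j$, equation \eqref{NS} with $\nu=\nu_j$ has a solution $u_j$, jointly stationary with $f$, such that:
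\begin{enumerate}
\item $\|u_j\|_\infty$ is bounded by a deterministic constant independent of $j$, and $u_j$ converges almost everywhere to a weak solution $u$ of the Euler equations with force $f$. The Leray--Hopf solution of \eqref{NS} started from rest at time $0$ is unique, and its uniform distance to $u_j(t)$ decays exponentially in $t$.
\item $\nu_j\av{|\nabla u_j|^2}\to\bar\varepsilon:=\av{f_3u_3}>0$. The field $g(t)$ is smooth for almost every $t$, and the horizontal part $y$ of $u$ satisfies
\[
\int_0^1\|g(t)\|_\infty\|y(t)\|_\infty\,dt\le C,\qquad \av{g\cdot y}=0 .
\]
\item $\av{(\delta_\ell u)^3}=-\frac45\bar\varepsilon\,\ell+o(\ell)$ as $\ell\to0$.
\item $\av{|\delta_\ell u|^q}=\ell^{\zeta(q)+o(1)}$ as $\ell\to0$, for every $q>0$.
\end{enumerate}
\end{theorem}

By item 1, all the moments of $u$ and of $\delta_\ell u$ are the limits of those of $u_j$. By item 2, even the unsigned power of $g$ is integrable, so the dissipation is not fed by an injection of energy at vanishing scales.

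Shift time and space uniformly at random, and apply a Haar distributed element of $O(3)$. The pair $(f,u_j)$ becomes a stationary, homogeneous and isotropic solution on $\R\times\R^3$, and $\av\cdot$ becomes a plain expectation. This gives:

\begin{corollary}
There are stationary, homogeneous and isotropic solutions of \eqref{NS}, with a common force bounded in $C^{-0.42}$, whose inviscid limit has finite variance, has positive dissipation, satisfies the $4/5$-law, and has either of the following spectra:
\begin{itemize}
\item the She--L\'ev\^eque spectrum \cite{SL}, $\zeta(q)=\frac q9+2-2(\frac23)^{q/3}$ for all $q>0$;
\item the log-normal spectrum of \cite{K62,CGRV}, $\zeta(q)=(H+2\gamma^2)q-2\gamma^2q^2$ for $0<q\le14$, with $4\gamma^2=0.025$ and $H=\frac13+4\gamma^2$.
\end{itemize}
\end{corollary}

Indeed, we continue the second spectrum by its tangent beyond $q=14$, and in both cases $\kappa=1-\zeta'(3)<0.71$. For a log-normal spectrum with $H\le1/4$ the force is H\"older continuous.

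\begin{rem}
The main conditions on $\zeta$ are necessary, by classical arguments \cite{Fri}. H\"older's inequality makes the spectrum concave. Boundedness of $u$ makes it nondecreasing. The $4/5$-law forces $\zeta(3)\le1$. We have only added strict monotonicity and $\zeta'(0)<1$.
\end{rem}

\begin{rem}\label{r:limits}
The axioms of \cite{CGRV} ask for a smooth force, and that problem is not solved here. Only the third component of our force is smooth. The third component of the velocity carries all the dissipation and has the spectrum $\zeta$ by itself, but the horizontal motion that stirs it is driven by $g$ at every scale. Moreover, the viscosities form a sparse sequence, the flows do not depend on $x_3$, isotropy holds only in law, and the intermittency is built in time rather than in space. We make no claim of stability under perturbations of the data.
\end{rem}

\section{Kolmogorov's axioms in the literature, and design of the force}\label{s:design}

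\subsection{Random fields, passive scalars and forced fluids}

Multifractal models of turbulence go back to the multiplicative cascades of Mandelbrot \cite{Man}. Fields that are also skewed were built from Gaussian multiplicative chaos in \cite{RV,CGRV}, and the recent preprint \cite{X} studies which exponents are compatible with the $4/5$-law. For the Euler equations, convex integration produces intermittent weak solutions \cite{NV}, but it does not exhibit them as limits of classical viscous flows.

For a passive scalar, Armstrong and Vicol \cite{AV} obtain anomalous dissipation by iterated homogenization. Hess-Childs and Rowan \cite{HR1,HR2} dissipate every initial datum with a flow that is recursive in time, and show that the regularity of the scalar depends on the integrability exponent. Armstrong and Zahedi \cite{AZ} compute anomalous exponents in a random steady flow, to leading order in a small parameter.

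The closest results concern \eqref{NS} itself. Bru\`e and De Lellis \cite{BD} proved anomalous dissipation on a finite time interval, by treating the third component of the velocity as a passive scalar. Versions near Onsager's regularity are in \cite{BCCDS,CP}. Cheskidov \cite{Che} obtained the first two axioms for time-periodic solutions. In these constructions the force changes with the viscosity, and no spectrum is prescribed.

We borrow the ansatz of \cite{BD}. From now on $x\in\T^2$, and vector fields are planar, divergence-free and of mean zero. With $\mathbb P$ the Leray projector, put
\[
B(v,w)=\tfrac12\mathbb P\Div(v\otimes w+w\otimes v),\qquad \cN_\nu(v)=\partial_tv+B(v,v)-\nu\Delta v .
\]
Then $u=(V,\theta)$ solves \eqref{NS} with the force \eqref{force} if
\begin{equation}\label{split}
\cN_\nu(V)=g,\qquad \partial_t\theta+V\cdot\nabla\theta=\nu\Delta\theta+\chi_*(t)\sin x_1 .
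\end{equation}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and let $\chi_*(t)=4\chi(4t)$ on $[0,1]$. A period has three parts. Energy is injected during $[0,\frac14]$. It cascades during $[\frac14,\frac34]$. The \emph{last block} $(\frac34,1)$ is used to bring the horizontal velocity back to rest.

\subsection{The underlying cascade of shear flows}

Fix $\beta$ with $\max(\alpha,\zeta'(0))<\beta<1$, and let $\eta=(1-\beta)/36$ and $D=3+6/\eta$. Let $m_0$ be an integer. It is tacitly assumed throughout to be large enough in terms of $\zeta$ and $\beta$. For $m\ge1$ set
\[
L_m=m_0+m,\qquad b_m=2^{L_m},\qquad \tilde b_m=2^{L_m-\sqrt{L_m}},\qquad k_m=b_1\cdots b_m,\qquad k_0=1 .
\]
Then $k_m\le2^{L_m^2}$. Any fixed power of $b_m$, of $2^m$, of $L_1\cdots L_m$ or of $\prod_{l\le m}b_l/\tilde b_l$ is $k_m^{o(1)}$ as $m\to\infty$.

A fluctuation of H\"older exponent $h$ will be given the lifetime exponent $z(h)=\min(\kappa,1-h)$. Distinguishing the two signs of $3h+c(h)-1$, we find
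\begin{equation}\label{z}
z(h)\le2h+c(h),\qquad\text{and hence}\qquad 3z(h)\le2(1-h)+2h+c(h)=2+c(h).
\end{equation}
Let $h_1$ be a minimizer in \eqref{kappa}; the first inequality is an equality there. Let $h_2,h_3,\dots$ list the slopes $\zeta'(q+)$ at the positive rationals $q$. Write $c_i=c(h_i)$ and $z_i=z(h_i)$. Then
\begin{equation}\label{legendre}
\inf_i\,(qh_i+c_i)=\zeta(q)\qquad\text{for all }q>0 .
\end{equation}
For $1\le i\le m$ define
\[
a_{m,i}=L_m^{-2}\,\tilde b_m^{-h_i},\qquad r_{m,i}=L_m^{-10}\,\tilde b_m^{-z_i}.
\]
Let $n_{m,i}$ be independent random variables, obtained by rounding $\tilde b_m^{z_i-c_i}$ up or down to an integer in such a way that $\E n_{m,i}=\tilde b_m^{z_i-c_i}$. The family $\omega=(n_{m,i})$ takes values in a compact product $\Omega$ of finite sets. Note that $n_{m,1}\ge1$.

\begin{definition}[The cascade]
The interval $[\frac14,\frac34]$ is the \emph{node} of level $1$, or root. A node $I=[t_I,t_I+\tau_I]$ of level $m$ is cut into consecutive intervals
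\[
\text{pause, child, stage, child, stage, \dots, stage, child, pause.}
\]
The children are nodes of level $m+1$. The stages come in $L_m^7$ identical \emph{rounds}. For each $i\le m$ and $d\in\{1,2\}$, a round contains $n_{m,i}$ stages of type $i$ and direction $d$, in lexicographic order. Each stage has length $2\sigma_I$, where $\sigma_I=b_m^{-D}\tau_I$. The child that follows a stage of type $i$ has length $r_{m,i}\tau_I$ and \emph{weight} $a_{m,i}$. The first child has length $r_{m,1}\tau_I$ and weight $0$. The two pauses have equal lengths.
\end{definition}

Let $N_m$ be the number of stages of a node of level $m$, and let $\kappa'=(1+\kappa)/2<1$. From \eqref{z} and $n_{m,i}\le\tilde b_m^{z_i-c_i}+1$ we get
\begin{equation}\label{elem}
b_m^{-1}\le a_{m,i}\le L_m^{-2},\qquad \tfrac12L_m^{-4}\le\sum_in_{m,i}a_{m,i}^2\le2L_m^{-3},\qquad N_m+1\le b_m^{\kappa'} .
\end{equation}
Since $n_{m,i}r_{m,i}\le2L_m^{-10}$, the children fill at most a quarter of $I$. The same is true of the stages. So each pause has length at least $\tau_I/4$, and almost every time in the root lies in a pause or in a stage.

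Let $I$ be a node of level $m$, and let $w_1,\dots,w_{m-1}$ be the weights met on the way down from the root to $I$. Put
\[
a_I=\prod_{l<m}(w_l+b_l^{-1}),\qquad v_I=(k_{m-1}\tau_I)^{-1}.
\]
These will measure the vertical and the horizontal fluctuations at scale $1/k_{m-1}$. We write $\sum_{|I|=m}$ for a sum over the nodes of level $m$.

\begin{lemma}\label{l:tree}
Uniformly in $\omega$ and in the nodes of level $m$, we have $\tau_I\ge k_m^{-\kappa-o(1)}$. For all $q>0$ and $C>0$,
\begin{gather}
\E\sum_{|I|=m}\tau_I\,(a_I^q+v_I^q)\le k_m^{-\zeta(q)+o(1)},\label{up}\\
\prod_{l\le m}\E\sum_{i\le l}n_{l,i}\,r_{l,i}\,a_{l,i}^q\ge k_m^{-\zeta(q)-o(1)},\label{low}\\
\sum_mb_m^C\sup_\omega\sum_{|I|=m}v_I^2<\infty .\label{work}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $z_i\le\kappa$. The sums over nodes are products over the levels, and the levels are independent. By \eqref{legendre},
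\[
\E\sum_in_{l,i}r_{l,i}a_{l,i}^q=L_l^{-10-2q}\sum_{i\le l}\tilde b_l^{-c_i-qh_i}=b_l^{-\zeta(q)+o(1)} .
\]
This is \eqref{low}. It also gives \eqref{up}, because $b_l^{-1}\le a_{l,i}$ and $(b_lr_{l,i})^{-1}\le L_l^{12}a_{l,i}$, and because the first child contributes no more than a child of type $1$. Finally, \eqref{z} gives $n_{l,i}(b_lr_{l,i})^{-2}\le2L_l^{20}(\tilde b_l/b_l)^2$. So level $l$ multiplies $\sum v_I^2$ by at most $CL_l^{28}4^{-\sqrt{L_l}}\le2^{-\sqrt{L_l}}$, which proves \eqref{work}.
\end{proof}

On a stage $(t_0,t_0+2\sigma_I)$ of a node $I$ of level $m$ we use the \emph{unit variables} $s=(t-t_0)/\sigma_I\in(0,2)$ and $k_mx$. Velocities are then measured in units of $(k_m\sigma_I)^{-1}$ and forces in units of $(k_m\sigma_I^2)^{-1}$. The viscosity $\nu$ becomes
\[
\mu=\nu k_m^2\sigma_I .
\]
In these variables the basic motion of a stage of type $i$ and direction $d$ is the shear
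\begin{equation}\label{shear}
y_0(s,x)=S\chi(s)\sin(x_{d'})\,e_d,\qquad S=b_ma_{m,i}\le b_m,\qquad d'=3-d .
\end{equation}
In the original variables it moves the fluid by $A\sin(k_mx_{d'})e_d$, where $A=a_{m,i}/k_{m-1}$.

\subsection{Present approach}

A stage creates a fluctuation of $\theta$ at frequency $k_m$, whose size is $a_{m,i}$ times that of the previous one. The next child removes it little by little through its own stages. The amplitudes thus form a multiplicative cascade in time. The recursive arrangement is inspired by \cite{HR1}, and the gradual removal by \cite{AV}.

The difficulty lies in the first equation of \eqref{split}. The force $\partial_sy_0$ brings an inviscid fluid back to rest, but it leaves a residual motion in a viscous one, and we have no bound on the growth of such residues over an infinite time. We therefore modify the force so that the fluids of viscosities $\nu_1,\nu_2,\dots$ all return exactly to rest at the end of each period. Two older ideas help. One is to prescribe the difference of two flows that share a force, in the spirit of Golovkin \cite{Gol}. The other is to act on the low modes through the Reynolds stress of fast waves \cite{AS,DS}. Our waves are followed by the inviscid fluid and damped in the viscous one, so only the viscous fluid feels their stress.

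\section{One force for infinitely many viscosities}\label{s:force}

A \emph{loop} on an open interval is a smooth field $y$ with compact support in time. Its force is $\cN_0(y)$. The loop is \emph{$\nu$-closed} if $\cN_0(y)=\cN_\nu(V)$ for another loop $V$. We use two standard facts about the planar equations.
\begin{itemize}
\item[(F1)] Fix $\nu>0$. The map from $g\in L^\infty(0,1;C^\alpha)$ to the solution of $\cN_\nu(V)=g$, $V(0)=0$, is Lipschitz on bounded sets, with values in $C([0,1]\times\T^2)\cap L^2H^1$. (Subtract the solution of the heat equation, which is bounded in $C^1$, and use the energy estimates and Duhamel's formula.) Without a force, the $L^2$ norm decreases, and data that are small in $L^2$ become small in every Sobolev norm at any fixed positive time.
\item[(F2)] Fix a loop $y$. The solution of $\cN_\nu(V)=\cN_0(y)$ started from rest satisfies $\sup_t\|V-y\|_{H^9}=O(\nu)$ as $\nu\to0$, by the $H^9$ energy estimate for $V-y$.
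\end{itemize}
On a time interval that is clear from the context, let
\[
\|v\|_{s}=\sum_{\xi\ne0}|\xi|^s\sup_t|\hat v(t,\xi)|,\qquad \tn w=\|w\|_4+\|\partial_tw\|_2+\|\partial_t^2w\|_0 .
\]
We keep the notation $\|\cdot\|_s$ for fields that do not depend on time. For $s\ge0$ we have $\|B(v,w)\|_{s-1}\le C\|v\|_s\|w\|_s$.

\subsection{Two fluids with the same force}

\begin{lemma}\label{l:pair}
There are absolute constants $c,C>0$ with the following property. If $\nu\in[0,1]$ and $\tn w\le c$, then at each time the equation
\begin{equation}\label{ell}
\Delta V-2B(V,w)=\partial_tw-\nu B(w,w)
\end{equation}
has a unique solution with $\|V\|_0<\infty$. With $y=V-\nu w$, we have
\[
\cN_0(y)=\cN_\nu(V),\qquad \|V\|_4+\|y\|_4+\|\cN_0(y)\|_2\le C\tn w .
\]
In these norms the solution depends smoothly on $(w,\nu)$. If $w$ is smooth then so is $V$, and $V$ vanishes on any time interval where $w$ does.
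\end{lemma}

\begin{proof}
The operator $V\mapsto2\Delta^{-1}B(V,w)$ gains one derivative, and it is a contraction for $\|\cdot\|_s$ when $0\le s\le4$. This gives existence, uniqueness and regularity. Differentiating \eqref{ell} in time bounds $\|\partial_tV\|_2$. Lastly,
\[
\cN_0(V-\nu w)-\cN_\nu(V)=\nu\big[\Delta V-2B(V,w)-\partial_tw+\nu B(w,w)\big]=0 .\qedhere
\]
\end{proof}

\subsection{Bringing a viscous fluid back to rest}

Lemma \ref{l:pair} can erase a difference between the two fluids that is much smaller than the viscosity. The residue in (F2) is too large for this, so we first reduce it with waves.

\begin{lemma}\label{l:close}
For $T\in(0,1]$ there are $C_T,\mu_T>0$ with the following property. Let $\mu\le\mu_T$, and let $Z$ be smooth with $\|Z\|_7\le\mu^{1-\eta}$. Then there is a loop $y$ on $(0,T)$ such that the solution of $\cN_\mu(V)=\cN_0(y)$, $V(0)=Z$, vanishes near $T$. Moreover
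\begin{equation}\label{size}
\sup_t\Big(\|y\|_{C^\beta}+\|\cN_0(y)\|_{C^\beta}+\|V\|_\infty+\log\Lip(\Phi_t^{\pm1})\Big)\le C_T\,\mu^\eta ,
\end{equation}
where $\Phi_t$ is the flow of $y$ from time $0$.
\end{lemma}

\begin{proof}
Constants may depend on $T$. Put $K=\mu^{-4\eta}$, $\Lambda=\mu^{-9\eta}$ and $\lambda=\lceil\mu^{-1/2-6\eta}\rceil$.

\smallskip\noindent\textbf{The waves.}
Let $p_1=(1,0)$ and $p_2=(1,1)$. Up to sign, the operators $R\mapsto\operatorname{curl}\Div(R\,p_l^\perp\otimes p_l^\perp)$ have symbols $\xi_1\xi_2$ and $\xi_1^2-\xi_2^2$, which have no common zero $\xi\neq0$. Hence there are real trigonometric polynomials $R_1,R_2$ of mean zero, with frequencies $|\xi|\le\lambda/10$ and $\|R_l\|_8\le C\mu^{-\eta}$, such that
\[
\mu\sum_l\mathbb P\Div(R_l\,p_l^\perp\otimes p_l^\perp)=-Z_{\le\lambda/10} .
\]
Here $Z_{\le\lambda/10}$ is the part of $Z$ with these frequencies. Define
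\[
\phi_l=(2K)^{1/2}+(2K)^{-1/2}R_l,\qquad W=\mu^{1/2}\lambda^{-1}\sum_l\nabla^\perp\big(\phi_l\sin(\lambda p_l\cdot x)\big).
\]
We have $B(W,W)=F+F'$, where $F'$ has frequencies $\frac45\lambda\le|\xi|\le4\lambda$, and
\[
F=\frac\mu2\sum_l\mathbb P\Div\big(\phi_l^2\,p_l^\perp\otimes p_l^\perp+\lambda^{-2}\nabla^\perp\phi_l\otimes\nabla^\perp\phi_l\big).
\]
Since $\frac12\phi_l^2=K+R_l+R_l^2/(4K)$,
\begin{equation}\label{FZ}
\|F+Z\|_5\le C\big(\mu^{1-\eta}\lambda^{-2}+\mu^{1-2\eta}K^{-1}\big)\le C\mu^{1+\eta}.
\end{equation}
Fix a nonzero $\psi\in C_c^\infty(0,T/4)$. Let $a(t)$ be the multiple of $\frac d{dt}[\Lambda^{-1}\psi(t)\sin\Lambda t]$ with $\int a^2=1$. Then $|a|\le C$, $|a'|\le C\Lambda$ and $|\int_0^ta|\le C/\Lambda$.

On $[0,T/2]$ we take $y=aW$, whose force is $a'W+a^2B(W,W)$. The $C^\beta$ norms of $y$ and of its force are at most
\[
C\big(\Lambda(\mu K)^{1/2}\lambda^\beta+\mu K\lambda^{1+\beta}\big)\le C\mu^{(1-\beta)/2-17\eta}=C\mu^\eta .
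\]
The flow of $y$ is the flow of $W$ at time $\int_0^ta$. Hence $\log\Lip(\Phi_t^{\pm1})\le C(\mu K)^{1/2}\lambda/\Lambda\le C\mu^\eta$.

\smallskip\noindent\textbf{The response of the viscous fluid.}
Let $V^\circ$ solve $\cN_\mu(V^\circ)=\cN_0(aW)$ on $[0,T]$, with $V^\circ(0)=Z$. Then $V^\circ=U+U'-Q(V^\circ,V^\circ)$, where
\begin{gather*}
U=e^{\mu t\Delta}Z+\int_0^te^{\mu(t-s)\Delta}a^2F\,ds,\qquad U'=\int_0^te^{\mu(t-s)\Delta}(a'W+a^2F')\,ds,\\
Q(v,w)=\int_0^te^{\mu(t-s)\Delta}B(v,w)\,ds .
\end{gather*}
We use the norm $[v]=\sum_\xi(1+\operatorname{dist}(\xi,\lambda\Z^2))^5\sup_t|\hat v(t,\xi)|$. Its weight is submultiplicative, and $|\xi|\min(1,\mu^{-1}|\xi|^{-2})\le\mu^{-1/2}$. Therefore $[Q(v,w)]\le\mu^{-1/2}[v][w]$. Also
\[
[U]\le C\mu^{1-\eta},\qquad [U']\le C\,\frac{\Lambda(\mu K)^{1/2}+\mu K\lambda}{\mu\lambda^2}\le C\mu^{1/2+\eta}.
\]
For small $\mu$ the contraction principle gives $[V^\circ]\le C\mu^{1/2+\eta}$. We claim that
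\begin{equation}\label{reduced}
\|V^\circ\|_4\le C\mu^{1+\eta}\qquad\text{on }[T/2,T].
\end{equation}

Consider first the frequencies $|\xi|\le\lambda/2$. There $U'$ vanishes and $\operatorname{dist}(\xi,\lambda\Z^2)=|\xi|$, so $Q(V^\circ,V^\circ)$ contributes at most $[V^\circ]^2\le C\mu^{1+2\eta}$. Since $\int a^2=1$, the term $U$ contributes at most $\|F+Z\|_4+C\mu\|Z\|_6\le C\mu^{1+\eta}$, by \eqref{FZ}.

For $|\xi|>\lambda/2$ we use that there is no force after $T/4$. Repeat the contraction on $[T/4,T]$ with the weight $e^{(t-T/4)\sqrt\mu|\xi|}$, as in \cite{FT}. This is possible because $\sqrt\mu|\xi|-\mu|\xi|^2\le\frac12-\frac12\mu|\xi|^2$. On $[T/2,T]$ these frequencies therefore contribute at most $C\sup_{|\xi|>\lambda/2}|\xi|^4e^{-T\sqrt\mu|\xi|/4}$, which is smaller than any power of $\mu$. This proves \eqref{reduced}.

\smallskip\noindent\textbf{The exact return.}
On $[T/2,T]$ let $w=\vartheta(t)V^\circ/\mu$, where the smooth function $\vartheta$ equals $1$ near $T/2$ and $0$ near $T$. Since $\cN_\mu(V^\circ)=0$ there, \eqref{reduced} gives $\tn w\le C\mu^\eta$. We define $y$ and $V$ on $[T/2,T]$ by Lemma \ref{l:pair}. Near $T/2$ the field $V^\circ$ solves \eqref{ell}, so $V=V^\circ$ and $y=0$, and the two halves match. Near $T$ we have $V=y=0$. The bounds of Lemma \ref{l:pair} complete \eqref{size}.
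\end{proof}

\subsection{Several viscous fluids at once}

Closing a loop for a new viscosity disturbs the fluids treated before. The next lemma repairs this. Its threshold does not depend on the new viscosity.

\begin{lemma}\label{l:many}
Let $\nu_1,\dots,\nu_r>0$ be distinct, and let $T,\delta>0$. There is $\rho>0$ with the following property. For all $\nu\in(0,\rho)$, all $Z_i$ with $\|Z_i\|_{L^2}<\rho$ and all $\rho'>0$, there are loops $y,V$ on $(0,T)$ with
\[
\cN_0(y)=\cN_\nu(V),\qquad \|y\|_4+\|V\|_4+\|\cN_0(y)\|_2\le\delta ,
\]
such that the solutions of $\cN_{\nu_i}(V_i)=\cN_0(y)$, $V_i(0)=Z_i$, satisfy $\|V_i(T)\|_{L^2}<\rho'$.
\end{lemma}

\begin{proof}
We apply no force on $[0,T/2]$. By (F1), the fields $Z_i'=V_i(T/2)$ are then small for $\|\cdot\|_4$. The functions $e^{-\nu_is}$ are linearly independent, so there are $\varphi_l\in C_c^\infty(0,T/2)$ with
\[
-\int e^{-\nu_is}\varphi_l''(s)\,ds=-\nu_i^2\int e^{-\nu_is}\varphi_l(s)\,ds=\mathbf 1_{i=l}.
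\]
Given fields $Y=(Y_1,\dots,Y_r)$, define $w$ on $[T/2,T]$ by
\[
\hat w(t,\xi)=\sum_l\varphi_l\big(|\xi|^2(T-t)\big)\hat Y_l(\xi).
\]
Then $\tn w\le C\sum_l\|Y_l\|_4$. Let $y,V$ be given by Lemma \ref{l:pair}. Duhamel's integral for $e^{\nu_it\Delta}$ is bounded from $\|\cdot\|_2$ to $\|\cdot\|_4$. By contraction, $\Psi(Y,Z',\nu)=(V_i(T))_i$ is thus a smooth map near the origin, for the norm $\|\cdot\|_4$, and $\Psi(0,0,\nu)=0$.

At $\nu=0$ the linear part of the force is $\Delta^{-1}\partial_t^2w$. The change of variable $s=|\xi|^2(T-t)$ shows that $\partial_Y\Psi(0,0,0)$ is the identity. By the implicit function theorem, if $\rho$ is small, then $\Psi(Y,Z',\nu)=0$ has a solution $Y$ that is as small as we wish. We now truncate $Y$ to a large finite set of frequencies. This changes $\Psi$ by less than $\rho'$, and it makes $w$ a loop, hence also $y$ and $V$.
\end{proof}

\subsection{Construction of the force}

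We call a node $I$ of level $m$ \emph{viscous} for $\nu$ if $\nu k_{m-1}^2\tau_I\ge b_m$, and \emph{inertial} otherwise. On the stages of $I$ this reads
\begin{equation}\label{regime}
\mu\ge b_m^{3-D}\quad\text{(viscous)},\qquad \mu^\eta<b_m^{-6}\quad\text{(inertial)}.
\end{equation}
The children of a viscous node are viscous. For fixed $\nu$ all nodes of high level are viscous. As $\nu\to0$, the lowest level of a viscous node tends to infinity. These statements are uniform in $\omega$.

\begin{proposition}\label{p:force}
There are $\nu_j\downarrow0$, with $\nu_1$ as small as we wish, and fields $g,y,V_j$ on $[0,1]$ with the following properties. The fields depend continuously on $\omega$ and vanish outside the stages and the last block. All bounds are uniform in $\omega$.
\begin{itemize}
\item[(a)] $g\in C([0,1];C^\alpha)$. The solution of $\cN_{\nu_j}(\tilde V_j)=g$, $\tilde V_j(0)=0$, satisfies $\tilde V_j(1)=0$. It is within $2^{-j}\nu_j$ of $V_j$ in $L^\infty$ and in $L^2H^1$.
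\item[(b)] The $V_j$ are bounded and converge uniformly to $y$. The quantities $\nu_j\int_0^1\|\nabla V_j\|_{L^2}^2\,dt$ are bounded and tend to $0$. Also $\int_0^1\|g\|_\infty\|y\|_\infty\,dt\le C$ and $\iint g\cdot y=0$.
\item[(c)] On a stage of a node of level $m$, all the fields are $(2\pi/k_m)\Z^2$-periodic, and $y$ and $g$ are smooth except at the right endpoint. In unit variables $\|y\|_{C^\beta}\le b_m^C$. The flow of $y$ from the beginning of the stage is bi-Lipschitz with constant $b_m^C$, and the flow across the whole stage is bi-Lipschitz with constant $2(1+S)$. On the last block the same regularity holds, with all these constants replaced by $C$.
\item[(d)] Consider a stage of a node of level $m$ that is inertial for $\nu_j$. Let $X_j(x)$ be the position, at the beginning of the stage, of the backward diffusion with generator $\nu_j\Delta-V_j\cdot\nabla$ issued from $x$ at the end. Then, with the expectation taken over the Brownian motion,
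\begin{equation}\label{traj}
\mathbf E\,\big|X_j(x)-x+A\sin(k_mx_{d'})e_d\big|\le b_m^{-3}k_m^{-1}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We construct fields $y_j$, with forces $g_j=\cN_0(y_j)$, that are loops on each stage and on the last block. We start from \eqref{shear} on the stages and from $0$ elsewhere. On a stage, $y_j$ will equal $S\chi_j(s)\sin(x_{d'})e_d$ for $s<1$, with $\int\chi_j=1$ and $\chi_0=\chi$. This is followed by loops in finitely many of the \emph{windows} $(2-2^{1-l},2-2^{-l})$, $l\ge1$. The loop of a stage depends only on $(m,\tau_I,i,d)$, so there are finitely many different ones at each level. On the last block $y_j$ will be a locally constant function of $\omega$. We cut this block into consecutive intervals $J_1,J_1',J_2,J_2',\dots$ that accumulate at $1$.

Suppose that, on a stage of level $m$, a velocity and a force have $C^\beta$ norms at most $b_m^C$ in unit variables. By Lemma \ref{l:tree}, in the original variables
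\begin{equation}\label{phys}
\|\text{velocity}\|_\infty\le k_m^{\kappa-1+o(1)},\qquad \|\text{force}\|_{C^\alpha}\le k_m^{\alpha-1+2\kappa+o(1)} .
\end{equation}
Both bounds tend to $0$ as $m\to\infty$. In particular $g_0\in C([0,1];C^\alpha)$, and $g_0$ depends continuously on $\omega$.

\smallskip\noindent\textbf{The induction hypothesis.}
Once $\nu_1,\dots,\nu_{j-1}$ are chosen, we fix two numbers. By (F1) there is $d_j\le2^{-j}$ with the following property: if two forces lie within distance $1$ of $g_0$ and within distance $d_j$ of each other, then for each $i<j$ their solutions with viscosity $\nu_i$ are within $2^{-j}\nu_i$ of each other. Next, let $\rho_j\le2^{-j}$ be a threshold given by Lemma \ref{l:many} for $\nu_1,\dots,\nu_{j-1}$ and $T=|J_j'|$. We take $\delta\le2^{-j}$ there, so small that the added force has $C^\alpha$ norm at most $d_j/2$.

We assume that the fluids $i<j$, started from rest and driven by $g_{j-1}$, have $L^2$ norm less than $\rho_j/2$ from the end of $J'_{j-1}$ on. We also assume that
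\[
K_j=1+\sup\|\chi_{j-1}\|_{C^2}<\infty ,
\]
where the supremum is over all stages. We now perform three operations, which depend on a small viscosity $\nu$.

\smallskip\noindent\textbf{Stages of viscous nodes.}
These nodes were viscous at all earlier steps, so no window has been used. Put $\chi_j=\chi_{j-1}+\chi_{j-1}'/\mu$. Since $(\partial_s+\mu)(\chi_{j-1}'/\mu)=\chi_j'$, the new loop is $\mu$-closed, and the viscous flow is $S\mu^{-1}\chi_{j-1}'\sin(x_{d'})e_d$. By \eqref{regime}, $\|\chi_j-\chi_{j-1}\|_{C^1}\le K_jb_m^{D-3}$. This is at most $2^{-j}b_m^D$ for small $\nu$, because only high levels are concerned. For fixed $j$, the profiles $\chi_j$ tend to $\chi$ in $C^\infty$ as the level tends to infinity. So $K_{j+1}$ will be finite.

\smallskip\noindent\textbf{Stages of nodes that have just become inertial.}
We keep $\chi_j=\chi_{j-1}$. On $(0,1)$ the viscous flow is $Sp(s)\sin(x_{d'})e_d$, where $p'+\mu p=\chi_j'$. Hence
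\begin{equation}\label{p}
|p-\chi_j|\le\mu K_j .
\end{equation}
The supremum of $b_m\mu^\eta$ over the inertial nodes tends to $0$ with $\nu$. Indeed this quantity is at most $b_m^{-5}$, and $\mu\to0$ at each fixed level. For small $\nu$ we thus have
\begin{equation}\label{Kmu}
b_mK_j\mu^\eta\le1\qquad\text{on all inertial nodes.}
\end{equation}
So the residue $Z$ at $s=1$ satisfies $\|Z\|_7\le\mu^{1-\eta}$. We erase it by Lemma \ref{l:close} in the first window, which has length $1/2$. The left side of \eqref{size} is then at most $C_{1/2}\,\mu^\eta\le C_{1/2}\,b_m^{-6}$.

\smallskip\noindent\textbf{The remaining stages and the last block.}
These carry finitely many different loops, which do not depend on $\nu$. By (F2) their residues are $O(\nu)$. We erase them by Lemma \ref{l:close} in the first unused window, or in $J_j$ for the last block. For small $\nu$, the left side of \eqref{size} and the uniform distance between the viscous and the inviscid flow are at most $2^{-j}b_m^{-6}$ on these stages, and at most $2^{-j}$ on the last block.

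\smallskip\noindent\textbf{Choice of $\nu_j$.}
After the three operations every loop is $\nu$-closed in the original variables. The change in the force tends to $0$ in $C([0,1];C^\alpha)$ as $\nu\to0$, uniformly in $\omega$. This holds by \eqref{phys} at high levels, and by \eqref{size} at each fixed level. We choose $\nu=\nu_j<\min(\rho_j,\nu_{j-1})$ so small that all the above holds, that this change is at most $d_j/2$, and that the fluids $i<j$ enter $J_j'$ with $L^2$ norm less than $\rho_j$. The last requirement can be met by (F1).

Now $\rho_{j+1}$ is defined. Lemma \ref{l:many} provides a $\nu_j$-closed loop on $J_j'$ that brings the norms of the fluids $i<j$ below $\rho_{j+1}/2$. A loop that works for one $\omega$ works in a neighbourhood of it. Since $\Omega$ is compact and totally disconnected, we can choose the loop to be locally constant in $\omega$. This defines $y_j$. We let $V_j$ be the flow of viscosity $\nu_j$ driven by $g_j$. It is a loop on each stage and on the last block, and it vanishes elsewhere. The induction hypothesis is recovered.

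\smallskip\noindent\textbf{The limit.}
Let $g=\lim g_j$ and $y=\lim y_j$. Part (a) follows from the choice of $d_j$ and from $\rho_j\to0$. Part (c) follows by summing the above bounds over $j$; the net displacement of each shear is unchanged because $\int\chi_j=1$.

On each stage and on the last block, $V_j\to y$ and $g_j\to g$ uniformly. On a stage, all these fields are bounded by $b_m^C$ in unit variables. With \eqref{phys}, this gives the uniform convergence of $V_j$ on $[0,1]$. It also shows that $\int\|g_j\|_\infty\|V_j\|_\infty\,dt$, taken over the stages of a node $I$, is at most $b_m^Cv_I^2$. This is summable by \eqref{work}. The force of a loop does no net work on that loop. So, by dominated convergence,
\[
\nu_j\int_0^1\|\nabla V_j\|_{L^2}^2\,dt=\iint g_j\cdot V_j\longrightarrow\iint g\cdot y=0 .
\]
This proves (b).

For (d) we use unit variables. On $(1,2)$ we have $\|V_j\|_\infty\le Cb_m^{-6}$, so the particle moves by $O(b_m^{-6})$ in mean. On $(0,1)$ the coordinate $x_{d'}$ is moved only by the noise. By \eqref{p} and \eqref{Kmu}, a particle issued from $x'$ at $s=1$ then moves by $-S\sin(x'_{d'})e_d$, up to a mean error $CSK_j\sqrt\mu\le C\mu^{1/2-\eta}\le Cb_m^{-6}$. Since $S\le b_m$, the total error is at most $Cb_m^{-5}\le b_m^{-3}$.
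\end{proof}

We define the force of Theorem \ref{main} by using an independent copy of $\omega$ on each interval $[n,n+1]$. By (a), the concatenation of the fields $\tilde V_j$ solves the first equation of \eqref{split} for all times.

\section{Proof of the main result: variance, dissipation and skewness}\label{s:main}

\subsection{Study of the vertical component}

The propagators of $\partial_t\theta+V_j\cdot\nabla\theta=\nu_j\Delta\theta$ are Markov operators on $C(\T^2)$ that preserve the mean. All operator norms refer to this space. Let $\sU_I^j$ be the propagator across a node $I$.

An \emph{averaging} is a convolution $\sM$ with a probability measure. We denote its symbol by $\hat\sM$, and we set
\[
\tail_k(\sM)=\sum_{|\xi|\ge k/2}|\hat\sM(\xi)| .
\]
If $\Pi_k$ is the projection on the frequencies $|\xi|<k/2$, then $\|\sM-\Pi_k\sM\|\le\tail_k(\sM)$.

For a Markov operator $\sT\theta(x)=\mathbf E\,\theta(X(x))$, let $\bar\sT$ be the averaging with symbol
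\[
\hat\sT(\xi)=\mathbf E\int e^{i\xi\cdot(X(x)-x)}dx .
\]
If $\sT$ commutes with the translations of $(2\pi/k)\Z^2$, it shifts frequencies only by elements of $k\Z^2$. Hence $\Pi_k\sT\Pi_k=\Pi_k\bar\sT\Pi_k$. For averagings $\sM,\sM'$ whose $\tail_k$ is at most $\epsilon\le1$, it follows that
\begin{equation}\label{sandwich}
\|\sM'\sT\sM-\sM'\bar\sT\sM\|\le6\epsilon .
\end{equation}
For a stage of an inertial node of level $m$, \eqref{traj} gives
\begin{equation}\label{bessel}
|\hat\sT(\xi)-\mathrm J_0(A\xi_d)|\le b_m^{-3}|\xi|/k_m ,
\end{equation}
where $\mathrm J_n$ denotes the Bessel function. Put $\epsilon_m=k_m^{-10}$.

\begin{proposition}\label{p:hom}
Let $I$ be a node of level $m$ that is the root or has an inertial parent. There is an averaging $\sM_I^j$ with
\begin{equation}\label{hom}
\|\sU_I^j-\sM_I^j\|\le\epsilon_m,\qquad \tail_{k_{m-1}}(\sM_I^j)\le\epsilon_m .
\end{equation}
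Suppose that $I$ is inertial and that $t$ is the right endpoint of one of its children. Then the propagator from $t_I$ to $t$ is within $\epsilon_m$ of an averaging $\sM^j_{I,t}$ with $\tail_{k_m}(\sM_{I,t}^j)\le\epsilon_{m+1}$. In this case the symbols of $\sM_I^j$ and $\sM^j_{I,t}$ are the products of the symbols of the pauses, stages and children that are crossed.
\end{proposition}

\begin{proof}
We argue upwards, starting from the viscous nodes. If $I$ is viscous, each of its two pauses acts as a heat operator whose $\tail_{k_{m-1}}$ is at most
\[
\sum_{|\xi|\ge k_{m-1}/2}e^{-b_m|\xi|^2/(4k_{m-1}^2)}\le Ck_{m-1}^2e^{-b_m/32}\le\epsilon_m/6 .
\]
Between the pauses the velocity is $(2\pi/k_m)\Z^2$-periodic. So \eqref{sandwich} gives \eqref{hom}.

Let now $I$ be inertial. Replace the propagator of each child by its averaging. Each stage then lies between two averagings whose $\tail_{k_m}$ is at most $\epsilon_{m+1}$, and we replace its propagator $\sT$ by $\bar\sT$. By \eqref{sandwich} the total error is at most $8N_m\epsilon_{m+1}\le\epsilon_m$. This defines $\sM_I^j$ and $\sM_{I,t}^j$. Each of them contains the factor of a child, so its $\tail_{k_m}$ is at most $\epsilon_{m+1}$.

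It remains to treat the frequencies $|\xi|=\varrho\,k_{m-1}$ with $\frac12\le\varrho<\frac12b_m$. Choose $d$ with $|\xi_d|\ge|\xi|/\sqrt2$. We have $|\mathrm J_0(s)|\le1-c\min(1,s^2)$ and $a_{m,i}\ge b_m^{-1}$. By \eqref{bessel}, a stage of type $i$ and direction $d$ therefore satisfies
\[
|\hat\sT(\xi)|\le1-c\min(1,a_{m,i}^2\varrho^2)+b_m^{-4}\varrho\le1-c'a_{m,i}^2 .
\]
By \eqref{elem}, the product over the $L_m^7$ rounds is at most $e^{-c'L_m^3/2}$. There are at most $k_m^2$ such frequencies, and $k_m\le2^{L_m^2}$. So their sum is at most $\epsilon_m/2$.
\end{proof}

\subsection{Study of the inviscid limit and of the variance}

Let $j\to\infty$. The propagator of a pause tends strongly to the identity. By (b) and (c) of Proposition \ref{p:force}, the propagator of a stage tends strongly to $\theta\mapsto\theta\circ X$, where $X$ is the backward flow of $y$. The same holds for an initial part of a stage, and for the last block. The map $X$ inherits \eqref{traj} and \eqref{bessel}.

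Fix a node $I$ of level $m$, a frequency $\xi$ and $n>m$. For large $j$, the symbol $\hat\sM_I^j(\xi)$ is a product over the pauses and stages of the nodes of level less than $n$ in $I$, and over the nodes $I'\subset I$ of level $n$. By \eqref{hom},
\[
|\hat\sM^j_{I'}(\xi)-1|\le\epsilon_n+|\xi|\Big(\int_{I'}\|V_j\|_\infty\,dt+C\sqrt{\nu_j}\Big).
\]
There are at most $k_n$ nodes of level $n$, and their total length is at most $4^{1-n}$. So the sum of these bounds tends to $0$ when $j\to\infty$ and then $n\to\infty$. Hence $\hat\sM_I^j(\xi)$ converges to the product of the limiting symbols $\hat\sT(\xi)$ over all the stages, of all levels, contained in $I$. It follows that $\sM_I^j$ converges strongly to an averaging $\sM_I$, and likewise $\sM_{I,t}^j\to\sM_{I,t}$.

For each $n$ and for large $j$, the operator $\sU_I^j$ is now within $k_n\epsilon_n$ of a finite product of strongly convergent contractions. So it converges strongly as well. All the bounds of Proposition \ref{p:hom} pass to the limit, for every node.

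The true velocity is $\tilde V_j$ rather than $V_j$. By Girsanov's theorem and Pinsker's inequality, the two propagators over a time at most $1$ differ in norm by at most $C\nu_j^{-1/2}\|\tilde V_j-V_j\|_\infty\le C\nu_j^{1/2}$. So they have the same limits. Since $k_0=1$, the estimate \eqref{hom} for the root shows that the true propagator over one period has norm at most $2\epsilon_1+C\nu_j^{1/2}\le1/10$ on functions of mean zero.

Summing the contributions of all past periods, we obtain a stationary solution $\theta_j$ of the second equation of \eqref{split}, with
\begin{equation}\label{bounded}
\|\theta_j(n)\|_\infty\le1/9\quad(n\in\Z),\qquad \|\theta_j(t)\|_\infty\le2\quad(t\in\R).
\end{equation}
It attracts the solution started from rest exponentially fast. For almost every $t$, $\theta_j(t)$ converges uniformly to a limit $\theta(t)$. Thus $u_j=(\tilde V_j,\theta_j)$ converges boundedly and almost everywhere to $u=(y,\theta)$, which is therefore a weak solution of the Euler equations with force $f$. A bounded solution is unique in the Leray--Hopf class, by weak--strong uniqueness. This proves item 1 of Theorem \ref{main}.

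\subsection{Study of the dissipation}

By (a) and (b) of Proposition \ref{p:force}, $\nu_j\av{|\nabla\tilde V_j|^2}\to0$. By stationarity and the energy balance,
\[
\nu_j\av{|\nabla\theta_j|^2}=\av{f_3\theta_j}\longrightarrow\av{f_3\theta}=\bar\varepsilon .
\]
On $[0,\frac14]$ we have $\theta(t)=\theta(0)+(\int_0^t\chi_*)\sin x_1$. Therefore
\[
\bar\varepsilon=\frac14+\E\int\theta(0,x)\sin x_1\,dx\ge\frac14-\frac19 .
\]
Together with (b) and (c), this proves item 2.

\subsection{Skewness of increments}

The argument is the classical one of K\'arm\'an, Howarth and Monin \cite{Fri,Eyi}. We give it because our force is rough. In this subsection $x,h\in\R^3$ and $w=u(t,x+h)-u(t,x)$. With $h=r\mathbf n$, set
\[
S(r)=\av{(w\cdot\mathbf n)^3},\qquad Q(r)=\av{(w\cdot\mathbf n)|w|^2},\qquad \Gamma(r)=\av{f(t,x)\cdot u(t,x+h)} .
\]
These functions are bounded and continuous. For $\Gamma$ this follows from item 2 by dominated convergence, and $\Gamma(0)=\bar\varepsilon$.

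Test the Euler equations against $\phi*u$, with $\phi\in C_c^\infty(\R^3)$ radial. By stationarity,
\[
\av{u\otimes u:\nabla(\phi*u)}+\av{f\cdot(\phi*u)}=0 .
\]
Expanding $w|w|^2$ and using $\Div u=0$, we see that the first term equals $-\frac14\int\phi'(|h|)Q(|h|)\,dh$. Hence $(r^2Q)'=-4r^2\Gamma$, and so $Q(r)=-\frac43\bar\varepsilon r+o(r)$.

Next, average $w_aw_bw_c$ over $x$. Each term that survives has a factor $u$ standing alone at one of the two points. So the triple divergence in $h$ of this average vanishes. For a radial function $\psi$, put $p=(\psi'/r)'/r$. Then
\[
\sum_{a,b,c}w_aw_bw_c\,\partial_{abc}\psi=r^2p'\,(w\cdot\mathbf n)^3+3rp\,(w\cdot\mathbf n)|w|^2 .
\]
Every $p\in C_c^\infty(0,\infty)$ arises from some $\psi\in C_c^\infty(\R^3)$. Therefore $(r^4S)'=3r^3Q$, and $S(r)=-\frac45\bar\varepsilon r+o(r)$. This is item 3.

\section{Analysis of the moments of increments}\label{s:mom}

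It remains to prove item 4. We work with the limit $u=(y,\theta)$, for which pauses act as the identity. Fix $q>0$, and define $m$ by $k_{m+1}^{-1}<\ell\le k_m^{-1}$. Thus $\ell=k_m^{-1+o(1)}$.

\subsection{The gradient along a branch of the cascade}

\begin{lemma}\label{l:grad}
Let $G(t)=1+\Lip\theta(t)$, and let $I$ be a node of level $n$. Then $G(t_I)\le C4^nk_{n-1}a_I$. On the pauses and stages of $I$ we have $G\le b_n^CG(t_I)$. Outside the root we have $G\le C$.
\end{lemma}

\begin{proof}
Let $t$ be the right endpoint of a child of $I$. For each $l>n$, only pauses separate $t$ from the end of a node of level $l$. By \eqref{hom} and \eqref{bounded}, $\theta(t)$ is thus within $4\epsilon_l$ of a trigonometric polynomial $P_l$ with frequencies $|\xi|<k_{l-1}/2$. It is also within $4\epsilon_n$ of $P=\Pi_{k_n}\sM_{I,t}\theta(t_I)$. Write
\[
\theta(t)=P+(P_{n+1}-P)+\sum_{l>n}(P_{l+1}-P_l).
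\]
Bernstein's inequality gives
\begin{equation}\label{bern}
\Lip\theta(t)\le\Lip P+C\sum_{l\ge n}k_l\epsilon_l\le\Lip P+1 .
\end{equation}

If $I$ is the root, $\Lip P\le Ck_1$ by \eqref{bounded}. So $G(3/4)\le C$ in every period. By Proposition \ref{p:force}(c), $G\le C$ on the last block, and then on the injection interval that follows it.

In general $\Lip P\le2\Lip\theta(t_I)$, so \eqref{bern} gives $G(t)\le2G(t_I)$. During the next stage $G$ grows by a factor at most $b_n^C$. At the end of that stage,
\[
G\le4(1+S)\,G(t_I)=4b_n(a_{n,i}+b_n^{-1})\,G(t_I).
\]
The first child starts from $\theta(t_I)$ itself. The lemma follows by induction on the level.
\end{proof}

\subsection{The upper bound}

\noindent\textbf{Contribution of the nodes of level $m+1$.}
Let $I$ be such a node. By Proposition \ref{p:force}(c), the integral of $\|y\|_\infty$ over a stage of a node of level $n$ is at most $b_n^C/k_n$. With \eqref{elem},
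\[
\int_I\|y\|_\infty\,dt\le\sum_{n>m}(b_{m+1}\cdots b_n)^{\kappa'}\,\frac{b_n^C}{k_n}\le k_m^{-1+o(1)} .
\]
As $j\to\infty$, this bounds the mean displacement of the diffusion during $I$. By Lemma \ref{l:grad}, for almost every $t\in I$,
\[
\|\theta(t)-\theta(t_I)\|_\infty\le G(t_I)\,k_m^{-1+o(1)}\le k_m^{o(1)}a_I .
\]
The increments of $\theta(t_I)$ over a distance $\ell$ obey the same bound. By \eqref{up}, these nodes contribute at most $k_m^{-\zeta(q)+o(1)}$ to the $q$-th moment of the increments of $\theta$.

\smallskip\noindent\textbf{Contribution of the larger scales.}
On the pauses and stages of a node $I$ of level $n\le m$, the increments of $\theta$ are at most $\ell\,k_n^{1+o(1)}a_I$. Outside the root they are at most $C\ell$. By \eqref{up}, and since $\zeta(q)<q$, these times contribute at most
\[
C\ell^q+\ell^q\sum_{n\le m}k_n^{q-\zeta(q)+o(1)}\le k_m^{-\zeta(q)+o(1)} .
\]

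\smallskip\noindent\textbf{Contribution of the horizontal velocity.}
On the stages of a node $I$ of any level $n$, the increments of $y$ are at most $b_n^Cv_I\min(1,k_n\ell)^\beta$. On the last block they are at most $C\ell^\beta$. Since $0<\zeta(q)<\beta q$, the estimate \eqref{up} bounds this contribution by
\[
C\ell^{\beta q}+\sum_nk_n^{-\zeta(q)+o(1)}\min(1,k_n\ell)^{\beta q}\le k_m^{-\zeta(q)+o(1)} .
\]
Altogether, $\av{|\delta_\ell u|^q}\le\ell^{\zeta(q)-o(1)}$.

\subsection{The lower bound}

We follow a single Fourier coefficient down the cascade. To this end we \emph{mark} certain nodes $I$ with a frequency $\xi_I$. The root is marked with $(1,0)$. Suppose that a node $I$ of level $n$ is marked with $\xi$. Choose $d$ with $|\xi_d|\ge|\xi|/\sqrt2$. We mark with $\xi+k_ne_{d'}$ all the children of $I$ that follow a stage of direction $d$ in the first round. A marked node of level $n$ thus satisfies
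\[
\tfrac12k_{n-1}\le|\xi_I|\le2k_{n-1}.
\]
Let $\pi_I$ be the product of the weights on the way down to a marked node $I$ of level $n$. By \eqref{elem}, $\pi_I\le a_I\le2^n\pi_I$.

\begin{lemma}\label{l:mode}
Every marked node $I$ of level $n$ satisfies $|\hat\theta(t_I,\xi_I)|\ge\gamma_I:=\frac14\,20^{1-n}\pi_I$.
\end{lemma}

\begin{proof}
For the root this follows from $\theta(1/4)=\theta(0)+\sin x_1$ and \eqref{bounded}. Assume it for $I$, and write $\xi=\xi_I$. Consider a stage of direction $d$ in the first round of $I$. Let $t$ be its left endpoint, let $I'$ be the child that follows it, and let $a$ be the weight of $I'$.

We first show that the mode $\xi$ survives until time $t$. The number $\hat\sM_{I,t}(\xi)$ is the product of $\hat\sT(\xi)$ over all the stages in $[t_I,t]$. For a stage of a node of level $l$, \eqref{bessel} gives
\[
|\hat\sT(\xi)-1|\le A^2|\xi|^2+b_l^{-3}|\xi|/k_l .
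\]
The node $I$ contains at most $k_{l-1}/k_{n-1}$ nodes of level $l$. By \eqref{elem}, the sum of these quantities over the first round of $I$ and over all deeper stages is at most
\[
16L_n^{-3}+2b_n^{-3}+\sum_{l>n}\Big(16L_l^4\,\frac{k_{n-1}}{k_{l-1}}+2b_l^{-3}\Big)\le\frac12 .
\]
Hence $|\hat\sM_{I,t}(\xi)|\ge\frac12$, and $|\hat\theta(t,\xi)|\ge\frac12\gamma_I-2\epsilon_n$.

Next, $\theta(t)$ is within $4\epsilon_{n+1}$ of a trigonometric polynomial $P$ with frequencies of modulus less than $k_n/2$. We have $\theta(t_{I'})=\theta(t)\circ X$, and composition with $X$ shifts frequencies by elements of $k_n\Z^2$. So the coefficient of $P\circ X$ at $\xi_{I'}$ equals
\[
\hat P(\xi)\int e^{i\xi\cdot(X(x)-x)}e^{-ik_nx_{d'}}\,dx .
\]
By \eqref{traj}, this integral is within $2b_n^{-4}$ of $-\mathrm J_1(A\xi_d)$. We have $a/3\le|A\xi_d|\le2a\le1$ and $a\ge b_n^{-1}$, and $|\mathrm J_1(s)|\ge0.43|s|$ for $|s|\le1$. So the integral has modulus at least $a/8$. Therefore
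\[
|\hat\theta(t_{I'},\xi_{I'})|\ge\frac a{16}\gamma_I-5\epsilon_n\ge\frac a{20}\gamma_I=\gamma_{I'},
\]
where we used $a\gamma_I\ge k_n^{-2}$.
\end{proof}

Let $I$ be a marked node of level $m+1$. On its first pause, which has length at least $\tau_I/4$, we have $u=(0,0,\theta(t_I))$. Write $\mathbf n=(\mathbf n',n_3)$. Since $\ell|\xi_I|\le2$, the average of $|\delta_\ell u|$ over $x$ and $\mathbf n$ is at least
\[
\gamma_I\int_{S^2}|n_3|\,\big|e^{i\ell\xi_I\cdot\mathbf n'}-1\big|\,d\mathbf n\ge c\,20^{-m}\,\ell k_m\pi_I .
\]
On the other hand, Lemma \ref{l:grad} gives $|\delta_\ell u|\le C8^m\ell k_m\pi_I$ there. Hence $|\delta_\ell u|$ exceeds half of the lower bound on a set of pairs $(x,\mathbf n)$ of measure at least $c\,160^{-m}$. Since $\ell k_m\ge b_{m+1}^{-1}$, the $q$-th moment at each time of the pause is at least $k_m^{-o(1)}\pi_I^q$.

We finally sum over the marked nodes. By the independence of the levels and \eqref{low},
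\[
\av{|\delta_\ell u|^q}\ge k_m^{-o(1)}\,\E\sum_{\substack{|I|=m+1\\ I\text{ marked}}}\tau_I\pi_I^q=k_m^{-o(1)}\prod_{l\le m}\E\sum_{i\le l}n_{l,i}r_{l,i}a_{l,i}^q\ge\ell^{\zeta(q)+o(1)} .
\]
This proves item 4 and completes the proof of Theorem \ref{main}.\qed

\end{document}
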